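\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\oo{\mathfrak{o}}
\def\mm{\mathfrak{m}}
\def\lie{\mathfrak{g}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sF{\mathsf{F}}
\def\sK{\mathsf{K}}
\def\se{\mathsf{e}}
\def\transp{^{\mathsf{T}}}
\def\an{{\rm an}}
\def\dR{{\rm dR}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Higher Ramanujan equations at a finite place]{Higher Ramanujan equations at a finite place:\\ $p$-th powers and the exact radius of integrability}
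\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fonseca described the tangent bundle over $\ZZ$ of the moduli stack $\cB_g$ of principally polarized abelian varieties with a symplectic-Hodge basis, and deduced the existence of the higher Ramanujan vector fields. His theorem identifies $\cB_g$ with $\Sp_{2g}$ to first order. For every genus, every prime $p$ and every $p$-integral point, we integrate this identification to an isomorphism of $p$-adic analytic spaces, and we compute the largest radius on which this can be done by deforming the given abelian variety. At unramified points we deduce the exact $p$-adic growth of the derivatives of every non-constant Siegel quasimodular form. We also compute the $p$-th power map on the tangent bundle modulo $p$, and all first integrals of the higher Ramanujan vector fields in characteristic $p$.
\end{abstract}

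\maketitle
\tableofcontents

\section{Introduction}

Ramanujan's relations between the Eisenstein series $E_2$, $E_4$, $E_6$ say that these series form an integral curve of the vector field
\begin{align}\label{R}\tag{R}
\frac{e_2^2-e_4}{12}\frac{\partial}{\partial e_2}+\frac{e_2e_4-e_6}{3}\frac{\partial}{\partial e_4}+\frac{e_2e_6-e_4^2}{2}\frac{\partial}{\partial e_6}.
\end{align}
Building on Movasati's modular interpretation of (\ref{R}), Fonseca \cite{fonseca16} constructed its analogue in any dimension $g$. Let $\cB_g$ be the stack over $\ZZ$ of principally polarized abelian schemes $X$ of dimension $g$ with a symplectic basis $b=(\omega_1,\dots,\omega_g,\eta_1,\dots,\eta_g)$ of $H^1_{\dR}(X)$ whose first half spans the Hodge subbundle. Write the Gauss-Manin connection as $\nabla b=b\,\Theta$. The main theorem of \cite{fonseca16} amounts to the statement that
\begin{align}\label{theta}
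\Theta:T_{\cB_g/\ZZ}\longrightarrow\mathfrak{sp}_{2g}\otimes\mathcal O_{\cB_g}
\end{align}
is an isomorphism. The \emph{higher Ramanujan vector fields} $v_{ij}$, $i\le j$, correspond to the standard basis of the space of matrices $\left(\begin{smallmatrix}0&0\\S&0\end{smallmatrix}\right)$ with $S$ symmetric.

At the archimedean place, (\ref{theta}) was later integrated: $\cB_g(\CC)$ is a domain in $\Sp_{2g}(\ZZ)\backslash\Sp_{2g}(\CC)$, and the $v_{ij}$ come from left-invariant vector fields \cite{fonseca23}. Here we treat the finite places. Since the $v_{ij}$ are defined over $\ZZ$, their flows converge $p$-adically wherever the exponential series does, that is, up to the radius $p^{-1/(p-1)}$. This is also the range of Grothendieck-Messing theory \cite{messing72}. For elliptic curves one can go further: the discs of injectivity of the period map of Gross and Hopkins \cite{HG94} in height two were determined by Lo \cite{lo13}. Related results, also for $g=1$, are the divisibility of Taylor coefficients of modular forms at supersingular CM points \cite{LS14,KM23} and the radius of the supersingular sigma function \cite{BKY17}. For $g\ge2$ and non-ordinary points, we know of no earlier determination of the radius.

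Let us state our results. Fix $g\ge1$ and any prime $p$, and put $\delta=1/(p-1)$. Let $\oo$ be the ring of integers of $\CC_p$, with residue field $k$ and valuation normalized by $\ord p=1$. To work with schemes, we add a level $N$ structure, with $N\ge3$ prime to $p$, and denote the resulting moduli spaces over $\ZZ_p$, with and without a basis, by $\pi:\cB\to\cA$. This is a torsor under the Siegel parabolic subgroup $P$ of $G=\Sp_{2g}$. In characteristic $p$, Frobenius acts on de Rham cohomology by
\begin{align*}
F\omega=0,\qquad F\eta=\omega B+\eta A,
\end{align*}
where $A$ and $B$ are $g\times g$ matrices of functions; $A$ is the Hasse-Witt matrix.

Let $x\in\cB(\oo)$. Lift $x\bmod p$ to a point $x^\flat$ with values in the tilt $\oo^\flat=\varprojlim_{a\mapsto a^p}\oo/p$, a valuation ring of characteristic $p$. Evaluate $A$ and $B$ at $x^\flat$, and put
\begin{align*}
A_0=B_0=1,\qquad A_i=A\,A_{i-1}^{(p)},\qquad B_i=B\,A_{i-1}^{(p)}\qquad(i\ge1),
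\end{align*}
where $^{(p)}$ raises each entry to the $p$-th power. We define
\begin{align}\label{mu}
\mu(x)=\inf_{i,j\ge0}\frac{\delta+\ord(A_i\transp B_j)}{p^i+p^j},\qquad \rho(x)=p^{-\delta+2\mu(x)}.
\end{align}
Let $]x[\ \subset\cB_{\CC_p}^{\an}$ be the inverse image of the residue disc of $\pi(x)$. Its points are the deformations of the special fiber of $X$, with an arbitrary symplectic-Hodge basis over $\CC_p$. Finally, let $n(S)=\left(\begin{smallmatrix}1&0\\S&1\end{smallmatrix}\right)$, and consider the open subset
\begin{align*}
G(\rho)=\{n(S)q\mid S=S\transp,\ |S_{ij}|<\rho,\ q\in P^{\an}\}\subset G^{\an}.
\end{align*}

\begin{theorem}\label{main}
Let $x\in\cB(\oo)$. There is an analytic map $\Psi:G(\rho)\to\ ]x[$ such that $\Psi(1)=x$ and $\Psi^*\Theta$ is the Maurer-Cartan form of $G$ if and only if $\rho\le\rho(x)$. In that case $\Psi$ is a $P$-equivariant open immersion.
\end{theorem}

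In particular, $\mu(x)$ does not depend on $x^\flat$. It is positive exactly when the special fiber of $X$ has $p$-rank zero. The map $\phi_x(S)=\Psi(n(S))$ is the solution through $x$ of the higher Ramanujan equations $\partial\phi/\partial S_{ij}=v_{ij}\circ\phi$. For a function $f$ regular at $x$ we have, in multi-index notation,
\begin{align}\label{taylor}
f\circ\phi_x=\sum_I v^If(x)\,\frac{S^I}{I!}.
\end{align}
At unramified points, the radius $\rho(x)$ is detected by each single function. Let $\cB^\circ$ be the component of $\cB_{\CC_p}$ containing $x$. Its regular functions include the Siegel modular and quasimodular forms.

\begin{theorem}\label{growth}
Let $x\in\cB(\oo)$.
\begin{enumerate}
\item Every scalar-valued Siegel modular form $f$ over $\oo$ satisfies
\[\ord v^If(x)\ge\ord(I!)-(\delta-2\mu(x))|I|.\]
\item Assume that the special fiber of $X$ has positive $p$-rank, or that $x\in\cB(W(k))$. Let $h\in\{1,\dots,g,\infty\}$ be the order of nilpotence of Frobenius on $H^1(X_k,\mathcal O)$. Then $\mu(x)=\delta/(p^h+1)$. If $f$ is a non-constant rational function on $\cB^\circ$, regular at $x$, then (\ref{taylor}) does not converge on the closed polydisc of radius $\rho(x)$. For every non-constant regular function $f$ on $\cB^\circ$,
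\[\liminf_{|I|\to\infty}\frac{\ord v^If(x)}{|I|}=\frac{2}{(p-1)(p^h+1)}.\]
\end{enumerate}
\end{theorem}

For ramified points of $p$-rank zero, we do not determine whether an individual modular form can converge further, the solution then leaving $]x[$.

Our method also gives the $p$-th power map on the tangent bundle. For $Z\in\lie=\mathfrak{sp}_{2g}$, put $\xi_Z=\Theta^{-1}(Z)$.

\begin{theorem}\label{modp}
On $\cB_k$ the following hold.
\begin{enumerate}
\item If $Z\in\lie(\mathbf F_p)$ has lower left block $S$, then
\[\Theta(\xi_Z^p)=Z^p+\begin{pmatrix}BSA\transp&-BSB\transp\\ ASA\transp&-ASB\transp\end{pmatrix}.\]
\item The closure of the span of the $v_{ij}$ under brackets and $p$-th powers has generic rank $g(g+1)$. The sheaf of functions killed by all the $v_{ij}$ is free over the sheaf of $p$-th powers, with basis the monomials $\prod_{i,j}B_{ij}^{c_{ij}}$, $0\le c_{ij}<p$, in the entries of $B$.
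\end{enumerate}
\end{theorem}

For $g=1$ and $p\ge5$, the $p$-th power of (\ref{R}) was computed by Bianchini \cite{bianchini26}, who raised the question of an extension to abelian varieties; the first integral had been noticed by Movasati \cite{movasati25}. Part (1) can also be derived from Katz's formula for the $p$-curvature \cite{katz72}, as suggested in \cite{bianchini26}.

The proofs start from an all-order version of (\ref{theta}): the Frobenius matrix is a coordinate on the formal neighborhood of a point of $\cB$ (Proposition \ref{coordinates}). This is in the spirit of the deformations of Faltings \cite[\S7]{faltings99} and of Zink's displays \cite{zink02}. Dwork's method (see \cite{katz73}) then writes the period matrix as an infinite product. The new step is to find a weighted polydisc on which this product is integral and only two of its factors survive modulo the maximal ideal. Integrality gives convergence, and the two surviving factors give optimality.

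\subsection{Terminology and notations}

\subsubsection{} The valuation of a matrix, or of a power series, is the infimum of the valuations of its coefficients. We write $\mm$ for the maximal ideal of $\oo$ or of $\oo^\flat$, and a bar for reduction modulo $\mm$. Angular brackets denote rings of restricted power series.

\subsubsection{} Let $\theta:W(\oo^\flat)\to\oo$ be Fontaine's map. We fix compatible powers $\varpi^a$, $a\in\QQ$, of an element $\varpi\in\oo^\flat$ with $\theta([\varpi])=p$; thus $\ord\varpi^a=a$. The symbol $\varpi^a$ also denotes the Teichm\"uller lift and its image under $\theta$.

\subsubsection{} Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\se=\binom01$, with $g\times g$ blocks. For a $2g\times g$ matrix $K$ and a $g\times g$ matrix $S$, put
\begin{align*}
K[S]=-KSK\transp J.
\end{align*}
Then $n(S)=1+\se[S]$. If $M\transp JM=cJ$, then
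\begin{align}\label{conj}
M\,K[S]\,M^{-1}=c^{-1}(MK)[S].
\end{align}

\section{The tangent bundle and Frobenius}

In this section we use the isomorphism $\Theta$ to construct deformations with a prescribed Frobenius matrix.

\subsection{The period matrix}

For a vector field $\xi$, the lower left block of $\Theta(\xi)$ is its Kodaira-Spencer class, and the right half of $\Theta(\xi)$ is the matrix of the $\nabla_\xi\eta_j$. These blocks determine an element of $\lie$, subject only to the symmetry of the two off-diagonal blocks. Hence \cite[Theorem 5.4]{fonseca16} is indeed the assertion that (\ref{theta}) is an isomorphism.

Let $\Lambda$ be a $p$-torsion-free local $\ZZ_p$-algebra, $t$ a finite set of variables, and $y\in\cB(\Lambda[\![t]\!])$. Since $\nabla$ is integrable, there is a unique $Y_y\in G(\Lambda[1/p][\![t]\!])$ with
\begin{align*}
dY_y=Y_y\cdot y^*\Theta,\qquad Y_y(0)=1.
\end{align*}
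The basis $b_yY_y^{-1}$ is horizontal. If $q$ is a point of $P$ with $q(0)=1$, then $Y_{yq}=Y_yq$.

Suppose that $y'\equiv y\bmod(t)^d$, with $d\ge1$. Modulo $(t)^{d+1}$, their difference is a tangent vector, which $\Theta$ identifies with some $\epsilon\in\lie\otimes(t)^d/(t)^{d+1}$. Since $\cB$ is smooth and $\Theta$ is an isomorphism, every $\epsilon$ occurs. The term of degree $d-1$ of $y'^*\Theta-y^*\Theta$ is $d\epsilon$, so that
\begin{align}\label{variation}
Y_{y'}\equiv Y_y+\epsilon\mod(t)^{d+1}.
\end{align}

\subsection{Frobenius coordinates}

Now let $\Lambda$ be $W(k)$ or $W(\oo^\flat)$. Extend its Frobenius $\sigma$ to $\Lambda[\![t]\!]$ by raising each variable to the $p$-th power. By the comparison with crystalline cohomology (see \cite{BBM82}), $H^1_{\dR}(X_y)$ carries a horizontal $\sigma$-linear map $F$. It lifts the Frobenius of de Rham cohomology modulo $p$, and $\langle Fu,Fu'\rangle=p\,\sigma\langle u,u'\rangle$. As $F\omega\equiv0\bmod p$, its matrix in the basis $b_y$ is
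\begin{align*}
\sF_y=\Phi_y\diag(p,1),\qquad\Phi_y\in G(\Lambda[\![t]\!]).
\end{align*}
Fix $\tilde x\in\cB(\Lambda)$, let $\sF=\sF_{\tilde x}$, and put $\varphi(Z)=\sF\sigma(Z)\sF^{-1}$. If $y(0)=\tilde x$, then $F$ has the constant matrix $\sF$ in the horizontal basis. This reads $Y_y\sF_y=\sF\sigma(Y_y)$, that is,
\begin{align}\label{functional}
Y_y=\varphi(Y_y)\,\gamma_y,\qquad\text{where }\gamma_y=\Phi_{\tilde x}\Phi_y^{-1}.
\end{align}
Hence $Y_y=\cdots\varphi^2(\gamma_y)\,\varphi(\gamma_y)\,\gamma_y$, the product converging $t$-adically.

\begin{prop}\label{coordinates}
The map $y\mapsto\gamma_y$ is a bijection
\[\{y\in\cB(\Lambda[\![t]\!])\mid y(0)=\tilde x\}\longrightarrow\{\gamma\in G(\Lambda[\![t]\!])\mid\gamma(0)=1\}.\]
\end{prop}

\begin{proof}
In the situation of (\ref{variation}), $\varphi(Y_{y'})\equiv\varphi(Y_y)$ modulo $(t)^{pd}\subset(t)^{d+1}$. Thus $\gamma_{y'}\equiv\gamma_y+\epsilon\bmod(t)^{d+1}$. The equation $\gamma_y=\gamma$ can therefore be solved degree by degree, in exactly one way.
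\end{proof}

\section{The higher Ramanujan vector fields modulo $p$}

We prove Theorem \ref{modp}. Put $K=\binom BA$. Modulo $p$ this is the right half of $\Phi$, so it has rank $g$ everywhere and $K\transp JK=0$. The formula to be proved is $\Theta(\xi_Z^p)=Z^p+K[S]$.

\subsection{The $p$-th powers}

It suffices to check the formula at each $k$-point. Lift the point to $\tilde x\in\cB(W(k))$ and $Z$ to $\lie(\ZZ_p)$. Let $t$ be one variable, and choose $\gamma\in G(W(k)[\![t]\!])$ with $\gamma\equiv\exp(tZ)\bmod t^p$. Then $\gamma\equiv\exp(tZ)+t^pZ'\bmod t^{p+1}$, where $p!\,Z'\equiv-Z^p\bmod p$. For the point $y$ with $\gamma_y=\gamma$, equation (\ref{functional}) gives
\begin{align*}
Y_y\equiv\exp(tZ)+t^p(Z'+\varphi(Z))\mod t^{p+1}.
\end{align*}
The formal flow of $\xi_Z$ has period matrix $\exp(tZ)$. By (\ref{variation}), for any local function $f$ on $\cB$, the coefficient of $t^p$ in $f(y)$ is the value at $\tilde x$ of $\xi_Z^pf/p!+\xi_{Z'+\varphi(Z)}f$. This coefficient is integral. Multiply by $p!$ and use $p\,\varphi(Z)\equiv K[S]$ and $(p-1)!\equiv-1$ modulo $p$. This gives (1).

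\subsection{The first integrals}

The $F\eta_j$ are horizontal, so $dK=-\Theta K$. Thus the $v_{ij}$ kill $B$, and the image of $K$ defines a smooth map from $\cB_k$ to the Lagrangian Grassmannian. The locus $\dim\ker B\ge c$ is the inverse image of a Schubert variety of codimension $c(c+1)/2$. In particular, $B$ is generically invertible, and the open set $\mathcal U$ where $\dim\ker B\le1$ has a complement of codimension at least $3$.

For $Z=\left(\begin{smallmatrix}-D\transp&S'\\S&D\end{smallmatrix}\right)$ we have $\xi_ZB=D\transp B-S'A$. The first term gives all matrices vanishing on $\ker B$. If $u\ne0$ spans $\ker B$, then $Au\neq0$, so $S'Au$ is arbitrary. Hence $B:\mathcal U\to\mathbf A^{g^2}$ is smooth, of relative dimension $g(g+1)$.

Where $B$ is invertible, the images of $\se$ and $K$ are transversal. The matrices $\se[S]$ and $K[S]$ then span a space of dimension $g(g+1)$. So the $v_{ij}$ and $v_{ij}^p$ generically span the relative tangent bundle of $B$, which is stable under brackets and $p$-th powers.

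It follows that a function killed by the $v_{ij}$ is killed by all vector fields tangent to the fibers of $B$ in $\mathcal U$. Completing the entries of $B$ locally to a $p$-basis, we write it uniquely as $\sum_cf_c^p\prod B_{ij}^{c_{ij}}$. The $f_c$ glue by uniqueness, and they extend across the complement of $\mathcal U$ by normality. \qed

\section{The invariant $\mu(x)$}

From now on we fix $x$ and $x^\flat$, and write
\[\mu=\mu(x),\qquad r=\delta-2\mu,\qquad\Lambda=W(\oo^\flat).\]
The term $i=j=0$ in (\ref{mu}) shows that $0\le r\le\delta\le1$. Since $\cB$ is smooth and $\Lambda\to\oo\times_{\oo/p}\oo^\flat$ is surjective, $x$ and $x^\flat$ have a common lift $\tilde x\in\cB(\Lambda)$.

We are free to multiply $\tilde x$ by $\diag((Q\transp)^{-1},Q)$, with $Q\in\GL_g(\Lambda)$. This does not change $\mu$, and it changes $\phi_x$ by a translation under $P$ and a substitution $S\mapsto\theta(Q)S\theta(Q)\transp$.

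\begin{lemma}\label{weights}
The number $\mu$ is rational. After such a change of basis, there are rational numbers $n_1,\dots,n_g$ with the following properties, where $E=\diag(\varpi^{n_j})$.
\begin{enumerate}
\item $0<n_j\le r/2$ and $pn_j\ge(1-r)/2$. If $\mu=0$, then $n_j=\delta/2$ for all $j$.
\item $\sA=\varpi^{-1/2}E^{-1}AE^p$ and $\sB=\varpi^{-1/2}EBE^p$ have entries in $\oo^\flat$.
\item Let $\bar\alpha(u)=\bar\sA u^{(p)}$, and let $V_0\subset k^g$ be spanned by the basis vectors $e_j$ with $n_j=r/2$. Then $k^g=\sum_{i\ge0}\bar\alpha^i(V_0)$.
\item Either $\bar\sB\ne0$, or $\bar\alpha$ is not nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha(u)=Au^{(p)}$ and $\beta(u)=Bu^{(p)}$ for $u\in(\CC_p^\flat)^g$. For rational $\nu\ge0$, let $M_\nu$ be the $\oo^\flat$-module generated by all the $\alpha^i(\varpi^{-\nu}e_l)$. By (\ref{mu}), we have $\nu\le\mu$ if and only if
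\begin{align}\label{conditions}
\ord u\ge\nu-\delta\quad\text{and}\quad\ord\big((u')\transp\beta(u)\big)\ge-\delta\qquad\text{for all }u,u'\in M_\nu.
\end{align}
The first condition accounts for the terms with $j=0$, and the second for the others.

For each $l$, let $\alpha^d(e_l)=\sum_{i<d}c_i\alpha^i(e_l)$, with $d\le g$, be the first linear relation among the iterates of $e_l$. Consider the polynomial $T^{p^d}-\sum c_iT^{p^i}$. Let $\mu_\infty\in\QQ\cup\{\infty\}$ be the least valuation of a root of one of these $g$ polynomials.

Replacing $e_l$ by $\varpi^{-\nu}e_l$ multiplies the roots by $\varpi^{-\nu}$. So if $\nu\le\mu_\infty$, the rescaled relations have integral coefficients, and $M_\nu$ is generated by the iterates with $i<g$. On the other hand, a root $c$ defines a linear form $\ell$ on the span of the iterates of $e_l$, with $\ell(e_l)=c$ and $\ell\circ\alpha=\ell^p$. Hence, for some $l$, the sequence $\alpha^i(\varpi^{-\nu}e_l)$ is unbounded if $\nu>\mu_\infty$, and does not tend to zero if $\nu=\mu_\infty$. We conclude that $\mu$ is the minimum of $\mu_\infty$ and of the terms of (\ref{mu}) with $i<g$ and $j\le g$. In particular $\mu$ is rational, and $M=M_\mu$ is finitely generated.

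By the theory of elementary divisors, we may assume that $M=\bigoplus\varpi^{-m_j}\oo^\flat e_j$, with $m_j\ge\mu$. If $\mu=0$, then all $m_j$ vanish. Since $\binom BA$ has rank $g$ modulo $\mm$, (\ref{conditions}) gives
\begin{align}\label{bound}
p\ord u=\min(\ord\alpha(u),\ord\beta(u))\ge\mu-\delta\qquad(u\in M).
\end{align}
Thus $pm_j\le\delta-\mu$, and $n_j=\delta/2-m_j$ satisfies (1).

In the chosen basis of $M$, the map $\alpha$ has matrix $\sA$, and the pairing $\varpi^\delta(u')\transp\beta(u)$ has matrix $\sB$. This proves (2). The image of $\varpi^{-\mu}(\oo^\flat)^g$ in $M/\mm M=k^g$ is $V_0$, which proves (3).

If $\bar\alpha$ is nilpotent, the iterates of each element of $M$ tend to zero, so $\mu<\mu_\infty$. Then one of the inequalities (\ref{conditions}), with $\nu=\mu$, is attained. By (\ref{bound}) it is not the first one. Hence $\bar\sB\ne0$.
\end{proof}

If the $p$-rank is positive, then $\ord A_i=0$ for all $i$, and $\mu=0$. Conversely, if $\mu=0$, then $\bar\sB=0$ and $\bar\sA=\bar A$, so the $p$-rank is positive by (4).

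\section{Integration of the higher Ramanujan vector fields}

In this section we construct the map $\Psi$ of Theorem \ref{main}. Let $t$ and $\tau$ be symmetric $g\times g$ matrices of variables, related by
\[t=E\tau E.\]
Put $\Delta=\diag(E,E^{-1})$ and $\bar\sK=\binom{\bar\sB}{\bar\sA}$. The matrix $\Delta$ is symplectic, $\ord\Delta^{\pm1}\ge-r/2$, and $\Delta n(t)\Delta^{-1}=n(\tau)$. Also $\bar\sK\transp J\bar\sK=0$.

\begin{prop}\label{key}
There is $y\in\cB(\oo[\![t]\!])$, with $y(0)=x$ and $Y_y\equiv n(t)\bmod(t)^2$, such that $\Delta Y_y\Delta^{-1}\in G(\oo\langle\tau\rangle)$ and
\begin{align}\label{reduction}
\Delta Y_y\Delta^{-1}\equiv\big(1+\bar\sK[\tau^{(p)}]\big)\,n(\tau)\mod\mm.
\end{align}
\end{prop}

We construct $y$ over $\Lambda[\![t]\!]$ by Proposition \ref{coordinates}, and then apply $\theta$. Valuations below are always taken after applying $\theta$. We lift $A,B,\sA,\sB$ to $\Lambda$ by taking Teichm\"uller representatives of the entries. The relations in Lemma \ref{weights}(2) remain valid, and $\sF\se=\binom BA+pK'$ with $K'$ integral.

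Write $n=n(t)$, $\Xi_0=\se E$ and $\Xi_{i+1}=\sF\sigma(\Xi_i)$. By (\ref{conj}),
\begin{align}\label{factors}
\varphi^i(n)=1+p^{-i}\,\Xi_i[\tau^{(p^i)}].
\end{align}
We have $\Delta\Xi_1=\varpi^{1/2}\binom\sB\sA+p\Delta K'E^p$, and the last term has valuation $>1-r/2\ge1/2$. Hence $\ord\Delta\Xi_1\ge1/2$, and $\Delta\varphi(n)\Delta^{-1}$ is integral, with reduction $1+\bar\sK[\tau^{(p)}]$. It remains to make the other factors negligible.

\subsection{The case where $p$ is odd or $\mu=0$}

Take $\gamma_y=n$, so that $Y_y=\cdots\varphi^2(n)\varphi(n)n$. By (\ref{factors}), it suffices to show that $2\ord\Xi_i-i-r$ is positive for $i\ge2$ and tends to infinity.

If $\mu=0$, then $\ord\Xi_i\ge p^i\delta/2$, and this quantity is at least $(p^i-1)\delta-i$, as required.

Let $p$ be odd, so that $r\le1/2$. We have
\[\Xi_1=\varpi^{1/2}\,\Xi_0\sA+RE^p,\qquad R=\tbinom B0+pK'.\]
The left half of $\sF$ is divisible by $p$, so $\sF\sigma(R)=pR'$ with $R'$ integral. Therefore
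\[\Xi_2=\varpi^{p/2}\,\Xi_1\sigma(\sA)+pR'E^{p^2}.\]
Since $p^2n_j\ge p(1-r)/2>1/2$, the entries of $\Xi_2$ lie in the ideal $(\varpi^{3/2},p\varpi^{1/2})$. Those of $\Xi_i$ lie in its image under $\sigma^{i-2}$. Thus $2\ord\Xi_i\ge2+p^{i-2}\ge i+1$, which suffices.

\subsection{The case where $p=2$ and $\mu>0$}

Here $r<1$. The factor $\varphi^2(n)$ need not be small, and we absorb its main part by modifying $\gamma_y$.

Let $z=\varpi/p$, so that $\theta(z)=1$ and $\sigma(z)=\varpi^2/p=pz^2$. Let $\mathcal R$ be the ring of power series in $\tau$ over $\Lambda[z]$ whose coefficients tend to zero $p$-adically. It is stable under $\sigma$, and $\theta(\mathcal R)\subset\oo\langle\tau\rangle$. Congruences in this paragraph are taken in $\mathcal R$.

As above,
\[n^{-1}\Xi_1=\varpi^{1/2}\,\Xi_0(\sA-\tau\sB)+RE^2,\qquad R=\tbinom B0+p\,n^{-1}K',\]
and $\sF\sigma(R)=pR'$, where $R'$ has entries in $\Lambda[t]$. Put $U=R'E^4$. Then
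\begin{align}\label{Q}
\sF\sigma(n^{-1}\Xi_1)=pQ,\qquad\text{where }Q=z\,\Xi_1\sigma(\sA-\tau\sB)+U,
\end{align}
and therefore $\varphi(n^{-1}\varphi(n)n)=1+Q[\tau^{(4)}]$.

We have $Q\transp JQ=\Xi_1\transp J\Xi_1=0$. Moreover
\[\Xi_1\transp JQ=\sigma(\Xi_0\transp Jn^{-1}\Xi_1)\equiv-\sigma(\varpi^{1/2}\sB)\equiv0\mod p.\]
It follows that
\begin{align}\label{isotropic}
Q\transp JU\equiv U\transp JU\equiv0\mod\varpi.
\end{align}

Let $H$ be the strictly upper triangular part of the alternating matrix $(R')\transp JR'$. Define
\[T=(1+t^{(4)}H)^{-1}t^{(4)},\qquad\gamma_0=1+R'[T].\]
From $T^{-1}-(T\transp)^{-1}=H-H\transp$ we get $T\transp-T=T\transp(R')\transp JR'\,T$. Expanding $\gamma_0\transp J\gamma_0$ shows that $\gamma_0\in G(\Lambda[\![t]\!])$. By (\ref{isotropic}), $E^4HE^4\equiv0\bmod\varpi$. Hence $\gamma_0\in G(\mathcal R)$ and $\gamma_0^{\pm1}\equiv1\pm U[\tau^{(4)}]\bmod\varpi$.

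We take $\gamma_y=\gamma_0^{-1}n$. Write $Y_y=\varphi(n)\,\Gamma\,n$. Equation (\ref{functional}) becomes $\Gamma=\Gamma_0\,\psi(\Gamma)$, where
\[\Gamma_0=(1+Q[\tau^{(4)}])\gamma_0^{-1},\qquad\psi(Z)=\gamma_0\,\varphi(n^{-1}Zn)\,\gamma_0^{-1}.\]
Thus $\Gamma=\Gamma_0\,\psi(\Gamma_0)\,\psi^2(\Gamma_0)\cdots$. By (\ref{isotropic}), $\Gamma_0\equiv1+Q[\tau^{(4)}]-U[\tau^{(4)}]\bmod\varpi$. So there are matrices $Z_1,Z_2,Z_3$ over $\mathcal R$ with
\[\Gamma_0=1+z\,(\Xi_1Z_1+Z_2\Xi_1\transp J+pZ_3).\]
Since $\ord\Delta\Xi_1\ge1/2$ and $\Xi_1\transp J\Delta^{-1}=(\Delta\Xi_1)\transp J$, we obtain
\[\ord(\Delta\Gamma_0\Delta^{-1}-1)\ge(1-r)/2>0.\]
By (\ref{Q}) and the integrality of $p\sF^{-1}$, the map $\psi$ sends each of $\Xi_1Z_1$, $Z_2\Xi_1\transp J$, $pZ_3$ to a matrix over $\mathcal R$. Hence $\psi(\Gamma_0)\equiv1\bmod\varpi^2/p$. By induction, $\psi^i(\Gamma_0)\equiv1\bmod\varpi^{2^i}/p^i$ for $i\ge1$, and
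\[\ord(\Delta\psi^i(\Gamma_0)\Delta^{-1}-1)\ge2^i-i-r>0.\]
So $\Delta\Gamma\Delta^{-1}$ converges in $G(\oo\langle\tau\rangle)$ and reduces to $1$. This proves Proposition \ref{key}. \qed

\subsection{Construction of $\Psi$}\label{construction}

Let $y$ be as in Proposition \ref{key}. Its derivatives at $t=0$ are the $v_{ij}$, which project to a basis of $T_{\cA}$. So $\pi\circ y$ identifies the open unit polydisc in $t$ with the residue disc of $\pi(x)$.

Write $Y_y=n(S)q$, with $S$ symmetric and $q\in P$. The period matrix of $yq^{-1}$ is $n(S)$, which means that
\begin{align}\label{solution}
\phi_x(S(t))=y(t)\,q(t)^{-1}.
\end{align}
Put $S=EsE$, and let $a$ be the upper left block of $\Delta Y_y\Delta^{-1}$. The left half of this matrix is $\binom1sa$. By Proposition \ref{key}, $a\in\GL_g(\oo[\![\tau]\!])$, and $s=\tau+O(\tau^2)$ has coefficients in $\oo$. Hence the inverse series $\tau(s)$ has coefficients in $\oo$, and $\tau\mapsto s$ is an automorphism of the open unit polydisc.

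By (\ref{solution}), $\phi_x$ converges on the polydisc $\ord S_{ij}>n_i+n_j$, and $\pi\circ\phi_x$ is an open immersion of it into the residue disc. This polydisc contains $\{|S_{ij}|<\rho(x)\}$, because $n_i+n_j\le r$. Put
\[\Psi(n(S)q)=\phi_x(S)\,q.\]
This is a morphism of $P$-torsors over an open immersion. Moreover $\Psi^*\Theta=q^{-1}\se[dS]q+q^{-1}dq$, which is the Maurer-Cartan form. The conditions in Theorem \ref{main} determine the Taylor series of $\Psi$ at $1$, so there is no other such map.

\section{Optimality of the radius}

We now show that the two factors in (\ref{reduction}) prevent any further continuation inside $]x[$.

\subsection{The reduced equation}

Put $S=\varpi^rw$, so that $s_{ij}=\varpi^{r-n_i-n_j}w_{ij}$. Then $\tau$ and $a$ become power series in $w$ over $\oo$. The reduction $\bar s$ is the generic symmetric matrix with columns in $V_0$. By (\ref{reduction}),
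\[\binom1{\bar\tau}\bar a^{-1}=\big(1-\bar\sK[\bar\tau^{(p)}]\big)\binom1{\bar s}.\]
Equivalently,
\begin{align}
\bar a^{-1}&=1-\bar\sB\,\bar\tau^{(p)}(\bar\sA-\bar s\bar\sB)\transp,\label{eqa}\\
\bar s-\bar\tau&=(\bar\sA-\bar\tau\bar\sB)\,\bar\tau^{(p)}(\bar\sA-\bar s\bar\sB)\transp.\label{eqtau}
\end{align}
The second equation has a unique solution $\bar\tau$ in power series without constant term.

\begin{prop}\label{notpolynomial}
The series $\bar\tau$ is not a polynomial in $w$.
\end{prop}

\begin{proof}
We omit the bars, and write $\alpha(u)=\sA u^{(p)}$ and $\beta(u)=\sB u^{(p)}$ on $k^g$. Suppose that $\tau$ is a polynomial. Then so are $a$ and $a^{-1}$, hence $\det a=1$. By (\ref{eqa}),
\begin{align}\label{det}
\det\big(1-\tau^{(p)}\Sigma(s)\big)=1,\qquad\text{where }\Sigma(s)=\sA\transp\sB-\sB\transp s\,\sB.
\end{align}
The matrix $\Sigma(s)$ is symmetric.

Let $f_l$ run over the basis vectors of $V_0$ and the sums of two distinct ones. After a linear change of variables, $s=\sum_lw_lf_lf_l\transp$. Put $V_{-1}=0$ and
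\[V_d=\sum_{i\le d}\alpha^i(V_0),\qquad\tau_d=\sum_{i\le d}\sum_l(-1)^iw_l^{p^i}\,\alpha^i(f_l)\,\alpha^i(f_l)\transp.\]
Let $\mathfrak a_d$ be the ideal generated by the $w_l^{p^d}$. We prove by induction on $d\ge0$ that
\begin{align}\label{induction}
\beta(V_{d-1})\perp V_d\quad\text{and}\quad\tau\equiv\tau_d\mod\mathfrak a_{d+1},
\end{align}
where orthogonality refers to the standard scalar product. This is clear for $d=0$.

Assume (\ref{induction}). Then (\ref{det}) gives $\det(1-\tau_d^{(p)}\Sigma(s))\equiv1\bmod\mathfrak a_{d+2}$. In this determinant, replace the powers $w_l^{p^i}$, for $0\le i\le d+1$, by independent variables. Each variable enters through a matrix of rank at most one, so the determinant has degree at most one in each. Distinct square-free monomials in the new variables give distinct monomials in the $w_l$, none of which lies in $\mathfrak a_{d+2}$. Hence the determinant equals $1$ identically in the new variables.

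In particular, let $u,u'$ be two of the vectors $\alpha^i(f_l)$ with $i\le d$, and let $C$ be the Gram matrix of $u^{(p)},(u')^{(p)}$ for $\Sigma(s)$. Then $\det(1-\diag(\lambda,\lambda')C)=1$ for all $\lambda,\lambda'$. So the diagonal entries and the determinant of $C$ vanish. As $C$ is symmetric, $C=0$. We obtain
\[\alpha(u)\transp\beta(u')=\beta(u)\transp s\,\beta(u')\qquad\text{for all }u,u'\in V_d\text{ and all }s.\]
Taking $s=0$, and then $s=f_lf_l\transp$ with $u=u'$, we see that $\beta(V_d)$ is orthogonal to $\alpha(V_d)+V_0=V_{d+1}$.

Consequently $s\sB\tau_d^{(p)}=\tau_{d+1}\sB\tau_d^{(p)}=0$. Modulo $\mathfrak a_{d+2}$, equations (\ref{eqa}) and (\ref{eqtau}) now give
\[\tau a^{-1}\equiv s-\sA\tau_d^{(p)}\sA\transp=\tau_{d+1}\equiv\tau_{d+1}a^{-1}.\]
This completes the induction.

By Lemma \ref{weights}(3), it follows that $\sB=0$. Moreover $\tau=\lim\tau_d$ is a polynomial, so $\alpha^i(V_0)=0$ for large $i$, and $\alpha$ is nilpotent. This contradicts Lemma \ref{weights}(4).
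\end{proof}

\subsection{Proof of Theorem \ref{main}}

The case $\rho\le\rho(x)$ was treated in \ref{construction}. Suppose that $\Psi$ exists for some $\rho>\rho(x)$. Then $\phi_x(S)=\Psi(n(S))$ takes values in $]x[$, so its coordinate $t$ is analytic on the closed polydisc $|w_{ij}|\le1$. The entries of $\tau$ then lie in $\oo[\![w]\!]\cap\CC_p\langle w\rangle=\oo\langle w\rangle$. Hence $\bar\tau$ is a polynomial, contradicting Proposition \ref{notpolynomial}. \qed

\section{Derivatives of Siegel quasimodular forms}

This section is devoted to Theorem \ref{growth}. Part (1) is immediate: if $f$ has weight $\kappa$, then (\ref{solution}) gives $f\circ\phi_x=(\det a)^\kappa f(y(t))\in\oo[\![w]\!]$. For part (2), we first strengthen Proposition \ref{notpolynomial}.

\subsection{The reduced solution is not rational}

\begin{lemma}\label{notrational}
Under the hypotheses of Theorem \ref{growth}(2), we have $\mu=\delta/(p^h+1)$, and $x^\flat$ can be chosen so that $\bar\tau$ is not a rational function of $w$.
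\end{lemma}

\begin{proof}
A rational power series remains rational on every line through the origin.

If the $p$-rank is positive, then $\mu=0$, $\bar\sB=0$, and $\bar\alpha$ is not nilpotent. By (\ref{eqtau}), $\bar\tau=\lim\tau_d$ in the notation of the preceding section. On a suitable axis, this series has infinitely many terms, all of degree a power of $p$. So it is not rational.

Suppose now that $x\in\cB(W(k))$ and $h<\infty$. Take for $x^\flat$ the reduction of $x$, so that $A$ and $B$ have entries in $k$; the change of basis in Lemma \ref{weights} can be made over $k$. We have $A_h=0$ and $B_{h+1}=0$. Also $B_h\ne0$, because $\binom BAA_{h-1}^{(p)}\ne0$. For $i,j\ge1$, the symmetry of $A\transp B$ gives $A_i\transp B_j=B_i\transp A_j$, which vanishes unless $i,j<h$. As $2p^{h-1}<p^h+1$, we find $\mu=\delta/(p^h+1)$.

Choose $e\in k^g$ with $c=e\transp B_he^{(p^h)}\ne0$. Let $f_i$ now denote the class of $\alpha^i(\varpi^{-\mu}e)$ in $M/\mm M=k^g$, with $\alpha$ and $M$ as in Lemma \ref{weights}. Then $f_0\in V_0$, $\bar\alpha(f_i)=f_{i+1}$, and $f_h=0$. The number $f_i\transp\bar\sB f_j^{(p)}$ is the reduction of a constant multiple of $\varpi^{\delta-(p^i+p^{j+1})\mu}$. It is therefore zero unless $(i,j)=(0,h-1)$, in which case it equals $c$.

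Restrict to the line $\bar s=\lambda f_0f_0\transp$, and try
\[\bar\tau=\sum_{i<h}(-1)^iu^{p^i}f_if_i\transp.\]
Both $\bar\sA-\bar\tau\bar\sB$ and $\bar\sA-\bar s\bar\sB$ send $f_i^{(p)}$ to $f_{i+1}$ for $i<h-1$. They send $f_{h-1}^{(p)}$ to $-cuf_0$ and $-c\lambda f_0$ respectively. Thus (\ref{eqtau}) holds if the series $u(\lambda)$ is defined by
\[\lambda=\frac{u}{1+(-1)^hc^2u^{p^h+1}}.\]
This rational function has degree $p^h+1>1$, so $u\notin k(\lambda)$. Since the quadratic form $\bar\tau$ takes the value $c^2u$ at $\bar\sB f_{h-1}^{(p)}$, it is not rational either.
\end{proof}

\subsection{Proof of Theorem \ref{growth}(2)}

We use two results of \cite{fonseca23}, transported by an isomorphism $\CC_p\cong\CC$ and pulled back to level $N$.
\begin{enumerate}
\item[(a)] Every leaf of the foliation defined by the $v_{ij}$ is Zariski-dense in $\cB^\circ$.
\item[(b)] $\cB^\circ(\CC)=\Gamma(N)\backslash\mathbf B$, where $\mathbf B\subset G(\CC)$ is a connected open set, stable under left translation by $G(\RR)$.
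\end{enumerate}
Let $f$ be a rational function on $\cB^\circ$, regular at $x$, and suppose that $f\circ\phi_x=\hat f\in\CC_p\langle w\rangle$. We show that $f$ is constant.

\subsubsection{Two branches of the solution}

Taking the logarithmic derivative of (\ref{reduction}) gives $d\tau=a\transp ds\,a$ modulo $\mm$. So $\tau\mapsto s$ is \'etale on $\Spf\oo\langle\tau,1/\det a\rangle$. Pull it back to $\Spf\oo\langle w\rangle$, and let $\mathfrak C$ be the connected component through the origin. The special fiber of $\mathfrak C$ has function field $k(w,\bar\tau)$, which is a non-trivial separable extension of $k(w)$ by Lemma \ref{notrational}. It therefore has two distinct points over the same $k$-point. These lift to two disjoint sections of the generic fiber $\mathfrak C_\eta$ over a residue polydisc $D$.

The map $yq^{-1}$ is analytic on the smooth connected space $\mathfrak C_\eta$. By analytic continuation, $f(yq^{-1})=\hat f(w)$ wherever the left side is defined. The two sections thus give solutions $\phi_1,\phi_2:D\to\ ]x[$ of the higher Ramanujan equations, with
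\[f\circ\phi_1=f\circ\phi_2\quad\text{generically},\qquad\pi\phi_1(w)\ne\pi\phi_2(w)\quad\text{for all }w\in D.\]

\subsubsection{A Hecke correspondence}

Let $X_1,X_2$ be the abelian schemes underlying $\phi_1(w),\phi_2(w)$. They coincide modulo some $\varpi^\epsilon$ with $\epsilon>0$. By Drinfeld's rigidity lemma \cite[1.1]{katz81}, a multiple $p^m$ of this identification lifts modulo $p^2$. On cohomology, it induces $p^m$ times the parallel transport. The latter matches the two symplectic-Hodge bases, since both are given by $b_yY_y^{-1}n(S)$ with the same $S$. In particular it respects the Hodge filtrations, so the isogeny lifts to $\oo$ by Grothendieck-Messing theory \cite{messing72}. This is the usual description of the fibers of the period map; compare \cite[5.37]{RZ96}.

Thus $\phi_1(w)$ and $\phi_2(w)$ are related by a $p$-power quasi-isogeny that preserves polarizations, level structures and bases, and is not an isomorphism. By (b), the pair lies on one of the countably many Hecke correspondences
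\[T_\gamma=\{(\Gamma(N)u,\Gamma(N)\gamma u)\mid u\in\mathbf B\},\qquad\gamma\in G(\ZZ[1/p])\setminus G(\ZZ).\]
Each $T_\gamma$ is an irreducible algebraic variety, finite over the first factor. By Baire's theorem, one of them contains $(\phi_1,\phi_2)(D')$ for a small polydisc $D'\subset D$, on which we may assume both $f\circ\phi_i$ to be defined. The Zariski closure of $\phi_1(D')$ is stable under the $v_{ij}$, so it is $\cB^\circ$ by (a). Hence $(\phi_1,\phi_2)(D')$ is Zariski-dense in $T_\gamma$, and $f(\gamma u)=f(u)$ on $\mathbf B$.

\subsubsection{Conclusion}

The function $f$ is invariant under the group $\Gamma'$ generated by $\Gamma(N)$ and $\gamma$. The $p$-adic closure of $\Gamma(N)$ is the maximal compact subgroup $G(\ZZ_p)$, which does not contain $\gamma$. So the lattice $\Gamma(N)$ has infinite index in $\Gamma'$, and $\Gamma'$ is not discrete in $G(\RR)$. The Lie algebra of its closure is non-zero and is normalized by the Zariski-dense group $\Gamma(N)$. It is therefore all of $\lie(\RR)$, and $f$ is constant.

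Finally, let $f$ be regular and non-constant. By the above and Theorem \ref{main}, the radius of convergence of (\ref{taylor}) is exactly $p^{-r}$. Since $\ord(I!)/|I|\to\delta$, we obtain $\liminf\ord v^If(x)/|I|=\delta-r=2\mu$. \qed

\section{The case $g=1$: explicit formulas}

Let $g=1$, and let $a\in[0,1]$ be the truncated valuation of the Hasse invariant. If $a>0$, then $B$ is a unit. Formula (\ref{mu}) gives
\[\mu(x)=\min\Big(\frac a{p-1},\frac1{p^2-1}\Big),\qquad-\log_p\rho(x)=\max\Big(\frac{1-2a}{p-1},\frac1{p+1}\Big).\]
The exponent $(1-2a)/(p-1)$ is the one found by Lo \cite{lo13}.

As an illustration at $p=2$, take the curve $y^2+y=x^3$, with $\omega=dx/(2y+1)$ and $\eta=x\omega$. In the coordinates of \cite[\S6]{fonseca16}, this is the point $(b_2,b_4,b_6)=(0,0,1)$, and
\[v_{11}=2b_4\frac\partial{\partial b_2}+3b_6\frac\partial{\partial b_4}+(b_2b_6-b_4^2)\frac\partial{\partial b_6}.\]
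The solution through this point has first coordinate
\[b_2=3S^2-\frac35S^5+\frac3{70}S^8-\frac{39}{7700}S^{11}+\cdots.\]
By Theorem \ref{growth}, its $2$-adic radius of convergence is $2^{-1/3}$, whereas the integrality of $v_{11}$ alone gives $2^{-1}$.

\end{document}
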